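\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\bS}{\mathbb{S}^1}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\tilde r}
\newcommand{\tf}{\tilde f}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Global existence in the energy class and finite time collapse\\ for the N-Peskin problem}
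\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The N-Peskin problem is a scalar model for the radial motion of an elastic string in a planar Stokes flow. Gancedo, Granero-Belinch\'on and Scrobogna constructed global weak solutions for small Lipschitz perturbations of a circle. We remove both the smallness and the Lipschitz assumption: every radial graph of class $H^1$ gives rise to a global weak solution. This solution satisfies the contour equation at almost every point where the curve is away from its centre, and it agrees with the classical solution whenever the latter exists. If the perturbation is small in the supercritical space $H^1$, the curve stays away from its centre and converges exponentially to a circle. For large data this fails: we find an open set of data, including smooth ones, for which the curve reaches its centre in finite time and forms a cusp. The proofs start from an exact energy law for the model.
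\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The Peskin problem \cite{Pes} describes a closed elastic string $X(s,t)$, $s\in\bS$, that is carried by the Stokes flow which it generates. For a Hookean string it reads
\begin{equation}\label{eq:stokes}
-\Delta u+\nabla p=\int_{\bS}X''(s)\,\delta_{X(s)}\dd s,\qquad \nabla\cdot u=0\quad\text{in }\bR^2,\qquad \partial_tX=u(X).
\end{equation}
In terms of the Stokeslet, this is the contour equation
\[
\partial_tX(s)=\int_{\bS}G(X(s)-X(\sigma))X''(\sigma)\dd\sigma,\qquad G(z)=\frac1{4\pi}\Big(-\log|z|\,I+\frac{z\otimes z}{|z|^2}\Big).
\]
The spaces $W^{1,\infty}$ and $H^{3/2}$ are critical for its scaling. The energy space $H^1$ is supercritical by half a derivative.

Lin \& Tong \cite{LT} and Mori, Rodenberg \& Spirn \cite{MRS} proved local well-posedness and the stability of circles in subcritical spaces. Critical spaces were reached by Garc\'ia-Ju\'arez, Mori \& Strain \cite{GMS}, Chen \& Nguyen \cite{CN}, Cameron \& Strain \cite{CS} and Garc\'ia-Ju\'arez \& Haziot \cite{GH}; see also \cite{CHN} and, in three dimensions, \cite{GHKMZ}. The global results in these works require the data to be near an equilibrium in a critical or subcritical norm. Tong \& Wei \cite{TW} obtained global solutions for subcritical data under a geometric condition of medium size: the argument of $X'(s)X'(\sigma)/(X(s)-X(\sigma))^2$, in complex notation, must be less than $\pi/4$ in absolute value. Large data in the energy class have been treated when the string is straight (Tong \cite{T24}) or exactly circular \cite{TW}. In those two cases its shape never changes.

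The N-Peskin problem is the complementary model, in which only the shape evolves. It was introduced by Gancedo, Granero-Belinch\'on \& Scrobogna \cite{GGS}. The string is written as a radial graph $r=1+h$ about a moving centre, and only the radial component of \eqref{eq:stokes} is kept. The main theorem of \cite{GGS} states that, if $\|h_0\|_{W^{1,\infty}}$ is small enough, there is a global weak solution in $L^\infty_tW^{1,\infty}\cap L^2_tH^{3/2}$ whose Lipschitz seminorm decays exponentially. We know of no later improvement of that theorem.

In this paper we determine what happens without smallness. \emph{Global weak solutions exist for all data in $H^1$, whereas global classical solutions do not exist for all smooth data.} We also prove a weak--strong uniqueness principle, and we show that circles are asymptotically stable in $H^1$. To our knowledge, these are the first existence and stability results at supercritical regularity for a model of Peskin type in which the shape of the string evolves, and the first example of a singularity for such a model.

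Several tools come from earlier work. The notion of solution and the weak--strong argument follow the pattern set by Leray \cite{Ler}. The mollification of the Stokeslet is that of the immersed boundary method, which was analysed by Tong \cite{T21}. The splitting of the equation into $\frac14\Lambda$ and a remainder goes back to \cite{LT,MRS}. Solenoidal extensions of test functions from a moving graph are standard for fluid--shell systems \cite{LR}, and Muha \& Schwarzacher \cite{MS} used them to gain regularity beyond the energy. Weak solutions that continue through contact were constructed for a fluid--beam system by Casanova, Grandmont \& Hillairet \cite{CGH}.

Section \ref{sec:main} contains the energy law and the statements. Section \ref{sec:kernel} collects pointwise estimates for the kernel. In Section \ref{sec:apriori} we show that the dissipation controls the curve in a space better than $H^1$. Sections \ref{sec:exist}--\ref{sec:collapse} prove the four theorems in turn.

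\subsection{Notation}

We write $\bS=\bR/2\pi\mathbb Z$ and $\gamma(s)=(\cos s,\sin s)$, and we use polar coordinates $x=\varrho\gamma(s)$. A prime is a derivative in the angle. Integrals in $s$ or $\sigma$ are over $\bS$ unless limits are shown. The symbol $\|\cdot\|$ is the $L^2$ norm on $\bS$ or on $\bR^2$, and $\|r\|_{H^1}^2=\|r\|^2+\|r'\|^2$. The operator $\Lambda$ has symbol $|n|$, and $[\,\cdot\,]_{1/2}$ is the H\"older seminorm of exponent $1/2$.

We fix an arbitrary $\theta\in(0,1/4)$, on which constants may depend. Recall that multiplication by a function in $H^1(\bS)$ is bounded on $H^\theta(\bS)$. Given $r$ and two angles $s,\sigma$, we put
\begin{gather*}
X=r\gamma,\qquad f=r''+r,\qquad a=r(s),\qquad b=r(\sigma),\\
\alpha=\sigma-s\in(-\pi,\pi],\qquad S=2\sin\frac\alpha2,\qquad D=D[r]=\frac{r(\sigma)-r(s)}{S}.
\end{gather*}
Derivatives in $s$ are taken at fixed $\sigma$, and conversely.

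\section{Main results and methodology}\label{sec:main}

\subsection{The N-Peskin problem and its weak solutions}

In the model of \cite[Section 2.1]{GGS} the string is $M(t)+r(s,t)\gamma(s)$, where $\dot M=V[r]$ and
\begin{equation}\label{eq:N}
\partial_tr=\gamma\cdot\big(U[r]-V[r]\big),\qquad U[r](s)=\int G(X(s)-X(\sigma))X''(\sigma)\dd\sigma,\qquad V[r]=\frac1{8\pi}\int r\gamma\dd s.
\end{equation}
If $r$ is a solution, so is $cr$ for every constant $c>0$.

For $r\in H^1$ with $r\ge0$, the fluid velocity in \eqref{eq:stokes} is
\begin{equation}\label{eq:u}
u[r](x)=-\int\partial_\sigma\big[G(x-X(\sigma))\big]X'(\sigma)\dd\sigma,\qquad\text{so that}\qquad |u[r](x)|\le C\int\frac{|X'(\sigma)|^2}{|x-X(\sigma)|}\dd\sigma .
\end{equation}
This field is locally integrable, solenoidal, smooth off the curve, and $O(1/|x|)$ at infinity. For positive $r\in C^2$, one integration by parts gives
\begin{equation}\label{eq:U}
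U[r](s)=-\int\partial_\sigma\big[G(X(s)-X(\sigma))\big]\big(X'(\sigma)-X'(s)\big)\dd\sigma .
\end{equation}
We use \eqref{eq:U} as the definition of $U[r]$ when $r$ is less regular. Finally, set
\[
\cB(r,\phi)=\int(r'\phi'-r\phi)\dd s,\qquad \cE(r)=\tfrac12\cB(r,r).
\]
Note that $\cB(r,\gamma\cdot e)=0$ for every constant vector $e$.

\begin{definition}\label{def:weak}
Let $r_0\in H^1$, $r_0\geq0$. A continuous function $r:\bS\times[0,\infty)\to[0,\infty)$ with $r(0)=r_0$ is a \emph{global weak solution} if the following hold, with $u(t)=u[r(t)]$.
\begin{enumerate}[(i)]
\item For every $T<\infty$,
\[
r\in L^\infty(0,T;H^1),\qquad \partial_t(r^2)\in L^2(\bS\times(0,T)),\qquad \nabla u\in L^2(\bR^2\times(0,T)).
\]
\item At almost every point of $\{r>0\}$, the integral \eqref{eq:U} converges absolutely and \eqref{eq:N} holds.
\item For $t_0=0$, and for almost every $t_0$ such that $\min r(t_0)>0$,
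\begin{equation}\label{eq:EI}
\cE(r(t))+\int_{t_0}^t\|\nabla u\|^2\dd\tau\le\cE(r(t_0))\qquad\text{for all }t\ge t_0 .
\end{equation}
\end{enumerate}
A \emph{classical solution} on $[0,T)$ is a positive solution of \eqref{eq:N} in $C([0,T);C^2)\cap L^\infty_{\rm loc}([0,T);C^{2,1/2})$.
\end{definition}

As long as $r$ is positive, a weak solution satisfies \eqref{eq:N} almost everywhere and in distributions. Where $r=0$, the integral $U[r]$ need not be defined. Since $\partial_t(r^2)=0$ almost everywhere on that set, (ii) amounts to the identity
\[
\tfrac12\partial_t(r^2)=r\,\gamma\cdot(U[r]-V[r])\qquad\text{in }L^2_{\rm loc}(\bS\times[0,\infty)),
\]
with right-hand side zero on $\{r=0\}$. This is the balance law for the area enclosed in each angular sector.

\subsection{The radial force formulation}

The elastic force $X''=(r''-r)\gamma+2r'\gamma'$ is not radial. However, it differs from $f\gamma$ by a multiple of the normal vector $r\gamma-r'\gamma'$, and this difference is absorbed by the pressure.

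\begin{lemma}\label{lem:radial}
Let $r\in H^1$, $r\ge0$. For every $\varphi\in C_c^\infty(\bR^2;\bR^2)$,
\begin{equation}\label{eq:dual}
\int_{\bR^2}\varphi\cdot u[r]\dd x=-\cB\big(r,\gamma\cdot(G*\varphi)(X)\big).
\end{equation}
In particular, if $\nabla u[r]\in L^2$, then
\begin{equation}\label{eq:weakstokes}
\int_{\bR^2}\nabla u[r]:\nabla v\dd x=-\cB\big(r,\gamma\cdot v(X)\big)\qquad\text{for all solenoidal }v\in C_c^\infty .
\end{equation}
If $r\in C^2$ is positive, then $u[r](x)=\int G(x-X(\sigma))\gamma(\sigma)f(\sigma)\dd\sigma$.
\end{lemma}

\begin{proof}
The field $v=G*\varphi$ is smooth and solenoidal. By \eqref{eq:u}, the left side of \eqref{eq:dual} equals $-\int X'\cdot(v\circ X)'$. Write $v(X)=\phi\gamma+\psi\gamma'$. The flux of $v$ through the closed curve vanishes, that is, $\int(r\phi-r'\psi)=0$. Hence
\[
\int X'\cdot(v\circ X)'=\int\big(r'(\phi'-\psi)+r(\phi+\psi')\big)=\int(r'\phi'+r\phi-2r'\psi)=\cB(r,\phi).
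\]
For \eqref{eq:weakstokes}, take $\varphi=-\Delta v$. The last claim follows from $-\cB(r,\phi)=\int f\phi$.
\end{proof}

Taking $v=u[r]$ in \eqref{eq:weakstokes} gives the energy law behind \eqref{eq:EI}. For smooth solutions,
\[
\ddt\,\frac12\int\big((r')^2-r^2\big)\dd s=\cB\big(r,\gamma\cdot(U[r]-V[r])\big)=-\|\nabla u\|^2 .
\]

Lemma \ref{lem:radial} also simplifies the contour equation. For positive $r$ define
\[
\cG_rg(s)=\int\gamma(s)\cdot G(X(s)-X(\sigma))\gamma(\sigma)\,g(\sigma)\dd\sigma .
\]
The kernel is symmetric, and $\gamma\cdot U[r]=\cG_rf$ when $r\in C^2$. We have $|X(s)-X(\sigma)|^2=S^2(ab+D^2)$ and
\[
(a-b\cos\alpha)(a\cos\alpha-b)=|X(s)-X(\sigma)|^2\cos\alpha-ab\sin^2\alpha .
\]
Therefore the kernel of $4\pi\cG_r$ is $k_0+k$, where
\begin{equation}\label{eq:k}
\begin{aligned}
k_0(\alpha)&=(1-\log|S|)\cos\alpha-\cos^2\frac\alpha2,\\
k(a,b,D,\alpha)&=-\frac{\cos\alpha}2\log(ab+D^2)+\cos^2\frac\alpha2\;\frac{D^2}{ab+D^2}.
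\end{aligned}
\end{equation}
As $k$ is even in $D$, it has no discontinuity at $\alpha=\pm\pi$. From $-\log|S|=\sum_{n\ge1}n^{-1}\cos n\alpha$ we see that convolution with $k_0$ has symbol $0$ at $n=0$ and $\pi|n|/(n^2-1)$ for $|n|\ge2$. Since $f$ has no first Fourier modes, $\int k_0f\dd\sigma=-\pi\Lambda r+\int b\cos\alpha\dd\sigma$. Thus, for positive $r\in C^2$,
\begin{equation}\label{eq:semilinear}
\gamma\cdot(U[r]-V[r])=-\frac14\Lambda r+\cN(r),\qquad 4\pi\cN(r)=\frac12\int b\cos\alpha\dd\sigma+\int k\,f(\sigma)\dd\sigma .
\end{equation}
We shall also use the following identity, obtained by integrating by parts twice:
\begin{equation}\label{eq:logid}
\int\cos\alpha\,\log b\;f(\sigma)\dd\sigma=\int\cos\alpha\,\Big(b-\frac{r'(\sigma)^2}{b}\Big)\dd\sigma .
\end{equation}

\subsection{Main results}

\begin{theorem}[Global existence for all data]\label{thm:exist}
For every $r_0\in H^1(\bS)$ with $r_0\ge0$, the N-Peskin problem has a global weak solution. Every global weak solution satisfies
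\[
r^2\in L^2(0,T;H^{1+\theta})\quad\text{for all }T<\infty\text{ and }\theta<\tfrac14,\qquad \|r(t)\|_{H^1}\le e^{Ct}\|r_0\|_{H^1},
\]
with a universal constant $C$.
\end{theorem}

\begin{theorem}[Weak--strong uniqueness]\label{thm:ws}
Let $r_0\in C^{2,1/2}$ be positive. There is a unique maximal classical solution, defined on an interval $[0,T^*)$. Every global weak solution with datum $r_0$ coincides with it on $[0,T^*)$.
\end{theorem}

\begin{theorem}[Stability in the energy space]\label{thm:stab}
There are universal constants $c_0,\delta,C>0$ with the following property. Suppose that $r_0\in H^1$ is positive and
\[
\|r_0'\|_{L^2}\le c_0\min r_0 .
\]
Then every global weak solution with datum $r_0$ satisfies $\frac12\min r_0\le r\le2\min r_0$, and there is a constant $r_\infty>0$ such that
\[
\|r'(t)\|_{L^2}\le\|r_0'\|_{L^2},\qquad \|r(t)-r_\infty\|_{H^1}\le C\|r_0'\|_{L^2}\,e^{-\delta t}\qquad\text{for all }t\ge0 .
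\]
The centre $M(t)$ converges as $t\to\infty$.
\end{theorem}

Theorem \ref{thm:stab} applies whenever $\|h_0\|_{H^1}$ is small. The initial slope may be arbitrarily large, or unbounded.

\begin{theorem}[Finite time collapse]\label{thm:collapse}
There is an open set of positive data in $C^{2,1/2}$, containing $C^\infty$ functions, for which $T^*<\infty$ and
\[
A\,(T^*-t)\le\min r(t)\le3A\,(T^*-t)\qquad\text{for }0\le t<T^*,
\]
with a constant $A>0$. As $t\to T^*$, the solution converges in $C^2$ to a function with exactly one zero, at which its second derivative is positive. Thus the limiting curve has a cusp at the centre, and the curvature at the point closest to the centre blows up like $(T^*-t)^{-2}$.
\end{theorem}

\begin{remark}
A positive solution of \eqref{eq:N} in the class $L^\infty_tW^{1,\infty}\cap L^2_tH^{3/2}$ of \cite{GGS} satisfies Definition \ref{def:weak}. Indeed, the trace on a Lipschitz curve maps $H^1_{\rm loc}$ into $H^{1/2}$. So \eqref{eq:dual} gives $\|\nabla u\|\le C\|r\|_{H^{3/2}}$. Then $\partial_tr\in L^2_tH^{1/2}$ by Lemma \ref{lem:contour} below, and $\ddt\cE=\cB(r,\partial_tr)=-\|\nabla u\|^2$.

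Consequently, the data of Theorem \ref{thm:collapse} have no global positive solution in that class. Multiplying them by a small constant brings $\|h_0\|_{L^\infty}+\|h_0'\|_{L^\infty}$ as close to $1$ as we wish. So the smallness constant of \cite{GGS} cannot exceed $1$ if the curve is to avoid its centre.
\end{remark}

\begin{remark}
For general data we obtain less regularity than \cite{GGS} obtain for small Lipschitz data, and we do not claim a Lipschitz bound. We do not know whether weak solutions are unique for rough data or after a collapse, nor whether a classical solution can break down while $\min r$ stays positive. The collapse depends on the constraint that points move radially. It does not yield a singularity for the full problem \eqref{eq:stokes}.
\end{remark}

\subsection{Methodology}

The energy law gives bounds for $r$ in $L^\infty_tH^1$ and for $\nabla u$ in $L^2_{x,t}$. The force in \eqref{eq:u} is quadratic in $r'$, so these bounds do not by themselves allow us to pass to the limit. The usual trace theorem is of no help, because the curve is not Lipschitz. We proceed as follows.
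\begin{enumerate}
\item At angular scale $\lambda$, a curve of class $H^1$ lies in a strip of width $O(\lambda^{1/2})$. We test \eqref{eq:weakstokes} with a solenoidal field supported in this strip. The square root of its area yields a gain of almost $1/4$ of a derivative, for curves of any size.
\item This gain gives strong convergence of $r'$ away from the centre. A defect could remain at the centre, but a point stress has no effect on a flow with finite dissipation. This proves Theorem \ref{thm:exist}.
\item The same test fields apply to the difference of two solutions, which gives Theorem \ref{thm:ws}. Near a circle, the quadratic terms in the rate of change of the area cancel, which gives Theorem \ref{thm:stab}.
\item For Theorem \ref{thm:collapse}, an oscillation on the far side of the string creates a fast flow that pushes the near side into the centre. A direct estimate of $\cN(r)''$ would lose the factor $1/\min r$, which is not integrable in time. A cancellation reduces the loss to $(\min r)^{-1/2}$.
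\end{enumerate}

\section{Pointwise estimates for the kernel}\label{sec:kernel}

\begin{lemma}\label{lem:D}
Let $D=D[\eta]$, and let $L^2_s$ denote the norm in $s$ at fixed $\alpha$. Then
\begin{equation}\label{eq:Dsob}
\begin{gathered}
|D|\le C|\alpha|^{-1/2}\|\eta'\|,\qquad \|D\|_{L^2_s}\le C\|\eta'\|,\\
\|\partial_sD\|_{L^2_s}+\|\partial_\sigma D\|_{L^2_s}\le C|\alpha|^{\theta-1}\|\eta'\|_{H^\theta}.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{eq:Dhol}
\begin{gathered}
|D|+|\partial_sD|+|\partial_\sigma D|\le C\|\eta\|_{C^2},\\
[\partial_sD]_{1/2}+[\partial_\sigma D]_{1/2}+|\alpha|^{1/2}|\partial_s^2D|\le C\|\eta\|_{C^{2,1/2}},
\end{gathered}
\end{equation}
where the seminorms are taken in $\sigma\in(s-\pi,s+\pi)$. If $s$ and $\sigma$ are restricted to $[-1,1]$, then \eqref{eq:Dhol} holds with the norms of $\eta$ on $[-1,1]$.
\end{lemma}

\begin{proof}
We have $D=(\alpha/S)\,d$, where $\alpha/S$ is smooth on $[-\pi,\pi]$ and $d=\int_0^1\eta'(s+\tau\alpha)\dd\tau$. Direct computation gives
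\begin{gather*}
\partial_sd=\frac{d-\eta'(s)}\alpha=\int_0^1(1-\tau)\eta''(s+\tau\alpha)\dd\tau,\qquad
\partial_\sigma d=\frac{\eta'(\sigma)-d}\alpha=\int_0^1\tau\,\eta''(s+\tau\alpha)\dd\tau,\\
\partial_s^2d=\frac2\alpha\int_0^1(1-\tau)\big(\eta''(s+\tau\alpha)-\eta''(s)\big)\dd\tau .
\end{gather*}
All the bounds follow from these formulas and from $\|\eta'(\cdot+\alpha)-\eta'\|\le C|\alpha|^\theta\|\eta'\|_{H^\theta}$.
\end{proof}

We regard $k$ as a function of four independent variables and denote its partial derivatives by subscripts.

\begin{lemma}\label{lem:k}
Let $a,b>0$ and $|b-a|\le2|D|$, and put $m=a+|D|$. Then $b\le2m$. A derivative of $k$ of order $j\ge1$ in $(a,b,D)$, and of any order in $\alpha$, is $O(m^{-j})$. The function $k$ and its derivatives in $\alpha$ alone are $O(1+|\log m|)$.
\end{lemma}

\begin{proof}
On the compact set $\{a,b\ge0,\ |b-a|\le2|D|,\ m=1\}$, the function $ab+D^2$ is positive. The claim follows by homogeneity.
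\end{proof}

The hypotheses of Lemma \ref{lem:k} hold for every positive $r$, since $b-a=SD$.

\begin{lemma}\label{lem:G}
Let $r\in H^{1+\theta}$ and $\tr\in C^2$ take values in $[K^{-1},K]$, with $\|\tr\|_{C^2}\le K$. Let $g\in L^\infty$. Then
\begin{gather}
\|(\cG_r-\cG_{\tr})g\|_{H^1}\le C_K\|g\|_{L^\infty}\|r-\tr\|_{H^{1+\theta}},\label{eq:Glip}\\
\int g\,\gamma\cdot U[r]\dd s=-\cB(r,\cG_rg).\label{eq:Gsym}
\end{gather}
Moreover, $r\mapsto U[r]$ is continuous from the positive functions in $H^{1+\theta}$ to $L^1$.
\end{lemma}

\begin{proof}
For $r\ge0$ and $\varrho>0$ we have the elementary bound
\begin{equation}\label{eq:chord}
|\varrho\gamma(s)-X(\sigma)|\ge\varrho\,|\sin(\alpha/2)| .
\end{equation}
So the integrand in \eqref{eq:U} is at most $C_K|X'(\sigma)||X'(\sigma)-X'(s)|/|\alpha|$. This majorant depends continuously on $r\in H^{1+\theta}$ as an element of $L^1(\dd s\dd\sigma)$. The continuity of $U$ follows by generalized dominated convergence.

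Next let $r$ be smooth and $\eta=r-\tr$. Let $\tilde k$ be $k$ evaluated at $\tr$. Along the segment from $\tr$ to $r$ we have $m\ge K^{-1}$. By Lemma \ref{lem:k}, the differences $k-\tilde k$, $k_a-\tilde k_a$, $k_D-\tilde k_D$ and $k_\alpha-\tilde k_\alpha$ are bounded by $C_K(\|\eta\|_{L^\infty}+|D[\eta]|)$. The derivative of $k-\tilde k$ in $s$ is
\[
k_a\eta'(s)+k_D\,\partial_sD[\eta]+(k_a-\tilde k_a)\tr'(s)+(k_D-\tilde k_D)\,\partial_sD[\tr]-(k_\alpha-\tilde k_\alpha).
\]
By Lemma \ref{lem:D}, its $L^2_s$ norm is at most $C_K|\alpha|^{\theta-1}\|\eta\|_{H^{1+\theta}}$. Minkowski's inequality in $\alpha$ gives \eqref{eq:Glip}. Identity \eqref{eq:Gsym} follows from $\gamma\cdot U[r]=\cG_rf$ and the symmetry of the kernel.

For general $r$, take mollifications $r_n\to r$ in $H^{1+\theta}$. Then $\cG_{r_n}g\to\cG_rg$ in $L^2$. This sequence is bounded in $H^1$ by \eqref{eq:Glip} with $\tr=1$, because $4\pi\cG_1$ is convolution with $k_0$ and maps $L^2$ to $H^1$. Both statements pass to the limit.
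\end{proof}

\begin{prop}\label{prop:local}
Every positive $r_0\in C^{2,1/2}$ has a unique maximal classical solution on some interval $[0,T^*)$. It satisfies
\begin{equation}\label{eq:duhamel}
r(t)=e^{-t\Lambda/4}r_0+\int_0^te^{-(t-\tau)\Lambda/4}\cN(r(\tau))\dd\tau .
\end{equation}
If $T^*<\infty$, then $\|r\|_{C^{2,1/2}}+\|1/r\|_{L^\infty}$ is unbounded on $[0,T^*)$.
\end{prop}

\begin{proof}
With $a'=r'(s)$, $a''=r''(s)$, $D_s=\partial_sD$ and $D_{ss}=\partial_s^2D$, the chain rule gives
\begin{equation}\label{eq:kss}
\frac{\mathrm d^2k}{\mathrm ds^2}=k_{DD}D_s^2+k_DD_{ss}+\Big(2k_{aD}a'D_s+k_{aa}(a')^2+k_aa''-2k_{a\alpha}a'-2k_{D\alpha}D_s+k_{\alpha\alpha}\Big).
\end{equation}
Consider a set of positive functions on which $\|r\|_{C^{2,1/2}}+\|1/r\|_{L^\infty}$ is bounded. By Lemmas \ref{lem:D} and \ref{lem:k}, the expression \eqref{eq:kss} is $O(|\alpha|^{-1/2})$ there. Its difference for two functions $r_1,r_2$ is $O(|\alpha|^{-1/2}\|r_1-r_2\|_{C^{2,1/2}})$. Hence $\cN$ is bounded and Lipschitz from such a set into $C^2$.

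The Poisson semigroup is a contraction on H\"older spaces and is strongly continuous on $C^2$. It also satisfies
\begin{equation}\label{eq:poisson}
[e^{-t\Lambda/4}\phi]_{1/2}\le Ct^{-1/2}\|\phi\|_{L^\infty}.
\end{equation}
The contraction principle therefore solves \eqref{eq:duhamel} in $C([0,T];C^2)\cap L^\infty(0,T;C^{2,1/2})$, with $T$ depending only on $\|r_0\|_{C^{2,1/2}}+\|1/r_0\|_{L^\infty}$. Uniqueness and the continuation criterion follow.
\end{proof}

\section{\emph{A priori} estimates in $H^{1+\theta}$}\label{sec:apriori}

In this section $r\in H^1$ is nonnegative and may vanish. For $j\ge0$, let $P_j$ be the Fourier projection onto the frequencies $2^j\le|n|<2^{j+1}$, and put $\lambda=2^{-j}$. If $\Phi=P_j\Phi$, then
\begin{equation}\label{eq:bern}
\|\Phi^{(i)}\|\le\lambda^{2-i}\|\Phi''\|,\qquad \|\Phi^{(i)}\|_{L^\infty}\le C\lambda^{3/2-i}\|\Phi''\|\qquad(i=0,1,2).
\end{equation}
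A stream function $\Psi$ defines the solenoidal field $v=\varrho^{-1}\partial_s\Psi\,\gamma-\partial_\varrho\Psi\,\gamma'$.

\begin{lemma}\label{lem:test}
Let $R>0$ with $R\ge\|r\|_{H^1}$, and let $\Phi=P_j\Phi$. There is a compactly supported, Lipschitz, solenoidal field $v$, smooth away from the origin, such that
\[
\gamma\cdot v(X)=r\Phi',\qquad \|\nabla v\|\le CR\lambda^{1/4}\|\Phi''\|,\qquad \|\nabla v\|_{L^\infty}\le C\lambda^{-1/2}\|\Phi''\| .
\]
\end{lemma}

\begin{proof}
Let $r_\lambda$ be a mollification of $r$ with a nonnegative kernel supported in $[-\lambda,\lambda]$. Then
\[
|r-r_\lambda|\le R\lambda^{1/2},\qquad |r_\lambda'|\le CR\lambda^{-1/2},\qquad |r_\lambda''|\le CR\lambda^{-3/2}.
\]
Fix $\zeta\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and take the stream function
\[
\Psi=\varrho^2\,\Xi,\qquad \Xi(\varrho,s)=\Phi(s)\,\zeta\Big(\frac{\varrho-r_\lambda(s)}{R\lambda^{1/2}}\Big).
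\]
Near the curve the cutoff equals $1$, so $\gamma\cdot v(X)=r\Phi'$. On the support of $\Xi$ we have $\varrho\le CR$. Thus each application of $\partial_s$ or of $\varrho\partial_\varrho$ to the cutoff costs at most $C\lambda^{-1}$. The weight $\varrho^2$ compensates for the singularity of polar coordinates, and
\[
|\nabla^2\Psi|\le C\sum_{i+l\le2}\big|(\varrho\partial_\varrho)^l\partial_s^i\,\Xi\big|\le C\sum_{i=0}^2\lambda^{i-2}|\Phi^{(i)}(s)| .
\]
For each $s$, the support has measure at most $CR^2\lambda^{1/2}$ with respect to $\varrho\dd\varrho$. Both estimates now follow from \eqref{eq:bern}.
\end{proof}

\begin{prop}\label{prop:coercive}
Let $R=\|r\|_{H^1}$ and $\eta\in H^1$. Suppose that $y$ is a vector field with $\nabla y\in L^2(\bR^2)$ and
\begin{equation}\label{eq:y}
\int\nabla y:\nabla v\dd x=-\cB\big(\eta,\gamma\cdot v(X)\big)\qquad\text{for all solenoidal }v\in C_c^\infty .
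\end{equation}
Then
\[
\|r\eta'\|_{H^\theta}\le CR\big(\|\nabla y\|+\|\eta'\|\big)+C\|r'\|\,\|\eta\| .
\]
In particular, $\|rr'\|_{H^\theta}\le CR\big(\|\nabla u[r]\|+\|r'\|\big)$.
\end{prop}

\begin{proof}
We may assume $R>0$. The field of Lemma \ref{lem:test} can be used in \eqref{eq:y}. To see this, multiply $\Psi$ by $\chi(\varrho/\kappa)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. As $\kappa\to0$, the gradients of the resulting fields converge to $\nabla v$ in $L^2$. Their radial traces $\chi(r/\kappa)\,r\Phi'$ converge to $r\Phi'$ in $H^1$, because $r'=0$ almost everywhere on $\{r=0\}$.

Choose $\Phi=P_j\Phi$ with $\Phi''=P_j(r\eta')$. Then
\begin{equation}\label{eq:Bexp}
\cB(\eta,r\Phi')=\|\Phi''\|^2+\int\big(r'\eta'\,\Phi'+(r\eta)'\,\Phi\big)\dd s .
\end{equation}
By \eqref{eq:bern}, the last integral is at most $C\lambda^{1/2}\big(R\|\eta'\|+\|r'\|\|\eta\|\big)\|\Phi''\|$ in absolute value. By \eqref{eq:y} and Lemma \ref{lem:test}, the left side is at most $CR\lambda^{1/4}\|\nabla y\|\|\Phi''\|$. Therefore
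\[
\|P_j(r\eta')\|\le C2^{-j/4}\Big(R\|\nabla y\|+R\|\eta'\|+\|r'\|\|\eta\|\Big).
\]
Also $|\int r\eta'|\le R\|\eta'\|$. Since $\theta<1/4$, we can sum over $j$. The last assertion is the case $\eta=r$, by \eqref{eq:weakstokes}.
\end{proof}

We turn to traces. A field $y\in H^1_{\rm loc}(\bR^2)$ is locally absolutely continuous on almost every open ray. This defines $y(X(s))$ for almost every $s$ with $r(s)>0$. Fix $\chi_1\in C_c^\infty(\{|x|<1\})$ with integral $1$, and put $\bar y_L=L^{-2}\int\chi_1(x/L)\,y\dd x$.

\begin{lemma}\label{lem:trace}
Let $0\le r\le L$ and $\Omega=\{\varrho\gamma(s):\varrho<r(s)\}$. For $y\in H^1_{\rm loc}$ and bounded $\varphi=\varphi(s)$,
\begin{gather}
\int\varphi\,r^2\,y(X)\dd s=\int_\Omega\varphi\,(2y+x\cdot\nabla y)\dd x,\label{eq:traceid}\\
\|r\,y(X)\|\le CL\big(\|\nabla y\|+|\bar y_L|\big).\label{eq:trace}
\end{gather}
In particular, with $R=\|r\|_{H^1}$,
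\begin{equation}\label{eq:traceu}
\|r\,u[r](X)\|\le CR\big(\|\nabla u[r]\|+R\big).
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $y$ smooth. Integrating $\partial_\varrho(\varrho^2y)$ from $0$ to $r(s)$ gives \eqref{eq:traceid}. The same identity for $|y|^2$ gives
\[
\|r\,y(X)\|^2\le2\int_{|x|<L}\big(|y|^2+L|y||\nabla y|\big)\dd x,
\]
and \eqref{eq:trace} follows from Poincar\'e's inequality. By \eqref{eq:u}, the $L^1$ norm of $u[r]$ on any disc of radius $L$ is at most $CLR^2$. Taking $L=CR$ gives \eqref{eq:traceu}.
\end{proof}

\begin{lemma}\label{lem:contour}
Suppose that $\nabla u[r]\in L^2$. For almost every $s$ with $r(s)>0$, the integral \eqref{eq:U} converges absolutely and equals the trace $u[r](X(s))$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:coercive}, $X'$ is locally in $H^\theta$ on $\{r>0\}$. For almost every $s$ in this set we therefore have $\int|X'(\sigma)-X'(s)|^2|\alpha|^{-1-2\theta}\dd\sigma<\infty$. By Cauchy--Schwarz,
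\[
\int\frac{|X'(\sigma)|\,|X'(\sigma)-X'(s)|}{|\alpha|}\dd\sigma\le\int\frac{|X'(\sigma)-X'(s)|^2+|X'(s)|\,|X'(\sigma)-X'(s)|}{|\alpha|}\dd\sigma<\infty .
\]
For $0<\varrho\ne r(s)$, the point $x=\varrho\gamma(s)$ is off the curve. Hence $X'(\sigma)$ may be replaced by $X'(\sigma)-X'(s)$ in the formula \eqref{eq:u} for $u[r](x)$. Now let $\varrho\to r(s)$, and use \eqref{eq:chord} and dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:exist}}\label{sec:exist}

\subsubsection*{The regularized problem}

For $0<\eps<1$, let $J_\eps$ be convolution on $\bR^2$ with a nonnegative radial mollifier supported in $\{|x|<\eps\}$. Put $\nu=\eps^{1/2}$. Choose smooth positive data converging to $r_0$ in $H^1$, and solve
\begin{equation}\label{eq:approx}
\partial_tr=\gamma\cdot\big((J_\eps u_\eps)(X)-V[r]\big)+\nu r''+\frac\nu r,\qquad u_\eps=J_\eps u[r].
\end{equation}
The kernel $J_\eps^2G$ is smooth, with bounded derivatives of every positive order. Thus \eqref{eq:approx} is a semilinear heat equation whose nonlinearity is locally Lipschitz on the positive functions in $H^l$, for every $l\ge1$. It has a smooth solution, which can be continued as long as $\|r\|_{H^1}+\|1/r\|_{L^\infty}$ stays bounded.

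By Lemma \ref{lem:radial}, $u_\eps$ is the Stokes flow generated by $J_\eps\int f\gamma\,\delta_X\dd s$. This force is smooth and compactly supported, and it has integral $\int f\gamma=0$. Hence
\[
\int f\,\gamma\cdot(J_\eps u_\eps)(X)\dd s=\|\nabla u_\eps\|^2 .
\]
Moreover, $\int f/r=\int(r'/r)^2+2\pi\ge0$, so the repulsive term $\nu/r$ decreases the energy. Since $\ddt\cE=-\int f\,\partial_tr$, we obtain
\begin{equation}\label{eq:Eapprox}
\ddt\cE(r)+\|\nabla u_\eps\|^2+\nu\|r''\|^2\le\nu\|r'\|^2 .
\end{equation}
Put $R^2=1+\|r\|_{H^1}^2$. The proof of \eqref{eq:traceu} also gives
\begin{equation}\label{eq:traceeps}
\|r\,(J_\eps u_\eps)(X)\|\le CR\big(\|\nabla u_\eps\|+R\big).
\end{equation}
Consequently $\ddt\|r\|^2\le CR(\|\nabla u_\eps\|+R)$. We add this to \eqref{eq:Eapprox} and use $\cE(r)+\|r\|^2=\frac12\|r\|_{H^1}^2$. Gronwall's inequality then yields
\begin{equation}\label{eq:unif}
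\sup_{[0,T]}R^2+\int_0^T\big(\|\nabla u_\eps\|^2+\nu\|r''\|^2\big)\dd t\le C_T,
\end{equation}
uniformly in $\eps$. At a minimum point of $r$ we have $\partial_tr\ge\nu/r-C_\eps R^2$. So $r$ stays bounded away from zero on bounded time intervals, and the solution is global.

\subsubsection*{Compactness}

Multiply \eqref{eq:approx} by $r$. By \eqref{eq:traceeps} and \eqref{eq:unif}, $\partial_t(r^2)$ is bounded in $L^2(\bS\times(0,T))$. We claim that
\begin{equation}\label{eq:Pjeps}
\|P_j(rr')\|\le CR\,2^{-j/4}\big(\|\nabla u_\eps\|+R+\eps^{1/4}\|r\|_{H^2}\big).
\end{equation}
If $\lambda=2^{-j}<\eps$, this follows from $\|P_j(rr')\|\le\lambda\|(rr')'\|\le C\lambda R\|r\|_{H^2}$. If $\lambda\ge\eps$, take $v$ from Lemma \ref{lem:test} with $\Phi''=P_j(rr')$. Then
\[
\int\nabla u_\eps:\nabla v\dd x=-\cB(r,r\Phi')+\int f\,\gamma\cdot(J_\eps v-v)(X)\dd s .
\]
The last term is bounded by
\[
C\eps\|\nabla v\|_{L^\infty}\|r\|_{H^2}\le C\eps\lambda^{-1/2}\|r\|_{H^2}\|\Phi''\|\le C\eps^{1/4}\lambda^{1/4}\|r\|_{H^2}\|\Phi''\| .
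\]
Now \eqref{eq:Bexp} gives \eqref{eq:Pjeps}, as in Proposition \ref{prop:coercive}.

From now on we write $r_\eps$ for the solution of \eqref{eq:approx}. Since $\eps^{1/4}=\nu^{1/2}$, we have shown that $r_\eps^2$ is bounded in
\[
L^\infty(0,T;H^1)\cap H^1(0,T;L^2)\cap L^2(0,T;H^{1+\theta}).
\]
The first two bounds give equicontinuity, and the third then gives compactness in $L^2(0,T;H^1)$ by interpolation. By \eqref{eq:u} and \eqref{eq:unif}, $u_\eps$ is bounded in $L^2(0,T;H^1_{\rm loc})$. Along a subsequence, and for every $T$,
\begin{itemize}
\item $r_\eps\to r\ge0$ uniformly on $\bS\times[0,T]$, and $r_\eps(t)\rightharpoonup r(t)$ in $H^1$ for every $t$;
\item $r_\eps^2\to r^2$ in $L^2(0,T;H^1)$, and in $H^1$ for almost every $t$;
\item $\partial_t(r_\eps^2)\rightharpoonup\partial_t(r^2)$ in $L^2(\bS\times(0,T))$;
\item $u_\eps$ and $J_\eps u_\eps$ converge weakly in $L^2(0,T;H^1_{\rm loc})$ to a solenoidal field $u$ with $\nabla u\in L^2(\bR^2\times(0,T))$.
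\end{itemize}
In particular, $X_\eps'\to X'$ strongly in $L^2(\{r\ge\kappa,\ t\le T\})$ for every $\kappa>0$.

\subsubsection*{The limit of the Stokes system}

For solenoidal $v\in C_c^\infty$ we have
\[
\int\nabla u_\eps:\nabla v\dd x=-\int X_\eps'\cdot\nabla(J_\eps v)(X_\eps)X_\eps'\dd s .
\]
Suppose first that $v$ is constant near the origin. Then, for some $\kappa>0$ and all small $\eps$, the right side involves only the set $\{r\ge\kappa\}$. We test in time and pass to the limit. For almost every $t$ this gives
\begin{equation}\label{eq:limit}
\int\nabla u:\nabla v\dd x=-\int X'\cdot\nabla v(X)X'\dd s .
\end{equation}
By separability, the exceptional set of times can be taken independent of $v$.

Now let $v$ be arbitrary, with stream function $\Psi$. Let $\Psi_1$ be the Taylor polynomial of $\Psi$ of degree one at the origin. Let $\zeta\in C_c^\infty(\bR^2)$ equal $1$ near the origin, and let $v_\kappa$ have stream function $\Psi-\zeta(x/\kappa)(\Psi-\Psi_1)$. Then $v_\kappa$ is constant near the origin, $\nabla v_\kappa$ is uniformly bounded, and $v_\kappa=v$ outside a disc of radius $C\kappa$. Hence $\nabla v_\kappa\to\nabla v$ in $L^2$. Also $X'=0$ almost everywhere on $\{r=0\}$, so the right side of \eqref{eq:limit} converges by dominated convergence. Thus \eqref{eq:limit} holds for every solenoidal $v\in C_c^\infty$.

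It follows that $u-u[r]$ solves the homogeneous Stokes system in $\bR^2$, and so is biharmonic. It is $O(1/|x|)$ at infinity, because \eqref{eq:u} gives this bound for $u_\eps$ uniformly in $\eps$. Therefore $u=u[r]$ for almost every $t$, and Definition \ref{def:weak}(i) holds.

\subsubsection*{The limit of the contour equation}

Multiplying \eqref{eq:approx} by $r_\eps^2$ gives
\[
\tfrac12r_\eps\,\partial_t(r_\eps^2)=r_\eps^2\,\gamma\cdot\big((J_\eps u_\eps)(X_\eps)-V[r_\eps]\big)+\nu r_\eps^2r_\eps''+\nu r_\eps .
\]
The last two terms tend to zero in $L^2$ by \eqref{eq:unif}. After testing, \eqref{eq:traceid} turns the term containing $J_\eps u_\eps$ into an integral over the region enclosed by $X_\eps$. The indicator functions of these regions converge strongly in $L^2$, so we can pass to the limit. We obtain
\[
\tfrac12r\,\partial_t(r^2)=r^2\,\gamma\cdot(u(X)-V[r])\qquad\text{almost everywhere}.
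\]
Together with Lemma \ref{lem:contour}, this is (ii).

For $t_0=0$, and for almost every $t_0$ with $\min r(t_0)>0$, we have $r_\eps(t_0)\to r(t_0)$ strongly in $H^1$. Integrating \eqref{eq:Eapprox} and using weak lower semicontinuity gives (iii).

\subsubsection*{Bounds for arbitrary weak solutions}

Let $r$ be any global weak solution, and put $R=\|r\|_{H^1}$. Proposition \ref{prop:coercive} gives $r^2\in L^2(0,T;H^{1+\theta})$. By Lemma \ref{lem:contour} and \eqref{eq:traceu}, $\ddt\|r\|^2\le CR(\|\nabla u\|+R)$. Combining this with \eqref{eq:EI} yields
\[
R(t)^2\le R(0)^2+C\int_0^tR^2\dd\tau .
\]
Gronwall's inequality completes the proof. \qed

\section{Proof of Theorem \ref{thm:ws}}\label{sec:ws}

Let $\tr$ be the classical solution given by Proposition \ref{prop:local}, and let $r$ be a weak solution with the same datum. Fix $T<T^*$. By continuity, it suffices to prove $r=\tr$ on any interval $[0,T_1]\subset[0,T]$ on which $r\ge\frac12\min_{\bS\times[0,T]}\tr$. In this section, constants may depend on this lower bound and on the norms of the two solutions. Put
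\[
\eta=r-\tr,\qquad \tf=\tr''+\tr,\qquad u=u[r].
\]
For almost every $t$ we have $r\in H^{1+\theta}$, and we work at such times.

\subsubsection*{An intermediate flow}

We place the force of the classical solution on the rough curve $X=r\gamma$, and define
\[
z(x)=\int G(x-X(\sigma))\gamma(\sigma)\tf(\sigma)\dd\sigma,\qquad y=u-z .
\]
The field $z$ is continuous, and $\gamma\cdot z(X)=\cG_r\tf$. Since $\int\tf\gamma=0$, Lemma \ref{lem:trace} shows that $|\int\tf\gamma\cdot v(X)|\le C\|\nabla v\|$. Hence $\nabla z\in L^2$, and
\begin{equation}\label{eq:z}
\int\nabla z:\nabla v\dd x=\int\tf\,\gamma\cdot v(X)\dd s=-\cB\big(\tr,\gamma\cdot v(X)\big)
\end{equation}
for solenoidal $v\in C_c^\infty$. By density, the first equality holds for every solenoidal $v$ with $\nabla v\in L^2$.

By \eqref{eq:weakstokes} and \eqref{eq:z}, the pair $(y,\eta)$ satisfies \eqref{eq:y}. Since $1/r\in H^1$, Proposition \ref{prop:coercive} gives
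\begin{equation}\label{eq:etacoer}
\|\eta\|_{H^{1+\theta}}\le C\big(\|\nabla y\|+\|\eta\|_{H^1}\big).
\end{equation}
Likewise, \eqref{eq:dual} gives $\int\varphi\cdot y=-\cB(\eta,\gamma\cdot(G*\varphi)(X))$. So $|\bar y_L|\le C\|\eta\|_{H^1}$ for a fixed $L\geq\max r$. Now
\[
\partial_t\eta=\gamma\cdot y(X)+(\cG_r-\cG_{\tr})\tf-\gamma\cdot V[\eta].
\]
From \eqref{eq:trace}, \eqref{eq:Glip} and \eqref{eq:etacoer} we conclude that
\begin{equation}\label{eq:etat}
\|\partial_t\eta\|\le C\big(\|\nabla y\|+\|\eta\|_{H^1}\big).
\end{equation}

\subsubsection*{The relative energy}

We have $\cE(\eta)=\cE(r)+\cE(\tr)-\cB(r,\tr)$. Since $\partial_tr\in L^2_tL^2$ and $\partial_t\tr\in L^\infty_tC^1$, mollification in $s$ justifies the identity
\[
\ddt\big(\cE(\tr)-\cB(r,\tr)\big)=\int\tf\,\partial_tr\dd s-\cB(\eta,\partial_t\tr)=\int\nabla z:\nabla u\dd x-\cB(\eta,\cG_{\tr}\tf).
\]
In the second equality we used \eqref{eq:z} with $v=u$, Lemma \ref{lem:contour}, and the fact that the terms containing $V$ vanish. By \eqref{eq:z} and \eqref{eq:Gsym},
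\[
\int\nabla z:\nabla u\dd x=-\cB(r,\cG_r\tf),\qquad \|\nabla z\|^2=\int\tf\,\cG_r\tf\dd s=-\cB(\tr,\cG_r\tf).
\]
Therefore
\[
-\|\nabla u\|^2+\int\nabla z:\nabla u\dd x=-\|\nabla y\|^2-\int\nabla y:\nabla z\dd x=-\|\nabla y\|^2+\cB(\eta,\cG_r\tf).
\]
Adding the energy inequality for $r$, and using \eqref{eq:Glip} and \eqref{eq:etacoer}, we find
\[
\cE(\eta(t))+\int_0^t\|\nabla y\|^2\dd\tau\le\int_0^t\cB\big(\eta,(\cG_r-\cG_{\tr})\tf\big)\dd\tau\le C\int_0^t\|\eta\|_{H^1}\big(\|\nabla y\|+\|\eta\|_{H^1}\big)\dd\tau .
\]
By \eqref{eq:etat}, $\|\eta(t)\|^2$ is bounded by an expression of the same form. Since $\cE(\eta)+\|\eta\|^2=\frac12\|\eta\|_{H^1}^2$, Young's inequality gives
\[
\|\eta(t)\|_{H^1}^2\le C\int_0^t\|\eta\|_{H^1}^2\dd\tau .
\]
Hence $\eta=0$. \qed

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

Let $\cA=\frac12\int r^2$ be the enclosed area, so that $\cE=\frac12\|r'\|^2-\cA$. The model does not conserve $\cA$. The next lemma shows that, near a circle, its variation is of higher order than the dissipation.

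\begin{lemma}\label{lem:area}
There is $c_1>0$ with the following property. If $\frac12\le r\le2$, $\|r'\|\le c_1$ and $\nabla u[r]\in L^2$, then
\begin{gather}
\|r'\|_{H^\theta}\le C\|\nabla u[r]\|,\label{eq:gap}\\
\Big|\int r\,\gamma\cdot(U[r]-V[r])\dd s\Big|\le C\|r'\|^\theta\|r'\|_{H^\theta}^2 .\label{eq:area}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho=\log r$. In \eqref{eq:weakstokes}, use the stream function $\Phi(s)\zeta(\varrho)$, where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac14,4]$. Its radial trace is $\Phi'/r$, and so
\[
\Big|\int\big(\rho'\Phi''-(\rho')^2\Phi'\big)\dd s\Big|=|\cB(r,\Phi'/r)|\le C\|\nabla u[r]\|\,\|\Phi\|_{H^2}.
\]
By density this holds for all $\Phi\in H^2$. Choose $\Phi$ of mean zero with $\Phi''=\rho'$. Then $\|\Phi'\|_{L^\infty}\le\frac12$ if $c_1$ is small, and we obtain $\|r'\|\le C\|\nabla u[r]\|$. Proposition \ref{prop:coercive} now gives \eqref{eq:gap}.

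By the continuity of $U$ in Lemma \ref{lem:G}, it suffices to prove \eqref{eq:area} for smooth $r$. Put $\omega=D/\sqrt{ab}$. Then $k=-\frac12\cos\alpha\,\log(ab)+\Theta$, where
\[
\Theta(\omega,\alpha)=-\frac{\cos\alpha}2\log(1+\omega^2)+\cos^2\frac\alpha2\;\frac{\omega^2}{1+\omega^2}.
\]
Using \eqref{eq:semilinear}, \eqref{eq:logid} and $\int f\cos\alpha\dd\sigma=0$, we get
\[
4\pi\,\gamma\cdot(U[r]-V[r])=-\pi\Lambda r+\frac12\int\frac{r'(\sigma)^2}b\cos\alpha\dd\sigma+\int\Theta\,f(\sigma)\dd\sigma .
\]
Multiply by $r$, integrate, and recall that $\pi\int r\Lambda r=\frac12\iint D^2$. After one integration by parts, $4\pi$ times the integral in \eqref{eq:area} becomes $I_1+I_2+I_3$, where
\[
I_1=\iint\Big(ab\,\Theta-\frac{D^2}2\Big),\qquad I_2=\frac12\iint\frac{a\,r'(\sigma)^2}b\cos\alpha,\qquad I_3=-\iint a\,r'(\sigma)\,\frac{\mathrm d\Theta}{\mathrm d\sigma}.
\]
Since $\cos^2\frac\alpha2-\frac12\cos\alpha=\frac12$, the quadratic part of $\Theta$ is exactly $\omega^2/2$. Thus
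\[
\Big|\Theta-\frac{\omega^2}2\Big|\le C|\omega|^{2+\theta},\qquad |\Theta_\omega|\le C|\omega|^\theta,\qquad |\Theta_\alpha|\le C|\omega|^{1+\theta}.
\]
As $ab\,\omega^2=D^2$, the bounds \eqref{eq:Dsob} give $|I_1|\le C\iint|D|^{2+\theta}\le C\|r'\|^{2+\theta}$. Next, $|\int a\cos\alpha\dd s|\le C\|r'\|$, so $|I_2|\le C\|r'\|^3$. Finally,
\[
\Big|\frac{\mathrm d\Theta}{\mathrm d\sigma}\Big|\le C|D|^\theta\big(|\partial_\sigma D|+|D|\,|r'(\sigma)|+|D|\big).
\]
Using \eqref{eq:Dsob} once more,
\[
|I_3|\le C\|r'\|^{1+\theta}\int_{-\pi}^\pi\Big(|\alpha|^{\theta/2-1}\|r'\|_{H^\theta}+|\alpha|^{-(1+\theta)/2}\|r'\|^2+|\alpha|^{-\theta/2}\|r'\|\Big)\dd\alpha .
\]
All three powers of $|\alpha|$ are integrable, which proves \eqref{eq:area}.
\end{proof}

We now prove the theorem, with $\theta=1/8$. By homogeneity we may assume $\min r_0=1$. The energy inequality reads
\begin{equation}\label{eq:EIarea}
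\tfrac12\|r'(t)\|^2+\int_{t_0}^t\|\nabla u\|^2\dd\tau\le\tfrac12\|r'(t_0)\|^2+\cA(t)-\cA(t_0).
\end{equation}
The function $\cA$ is continuous. Let $[0,T_1)$ be the largest interval on which $|\cA(t)-\cA(0)|<c_0^2$. On it, \eqref{eq:EIarea} gives $\|r'\|^2\le3c_0^2$. Since $|\cA(0)-\pi|\le Cc_0$, it follows that $\|r-1\|_{L^\infty}\le Cc_0$.

If $c_0$ is small, Lemma \ref{lem:area} applies at almost every $t<T_1$ and gives $|\dot\cA|\le\frac14\|\nabla u\|^2$. Hence
\begin{equation}\label{eq:lyap}
\|r'(t)\|^2+\frac32\int_{t_0}^t\|\nabla u\|^2\dd\tau\le\|r'(t_0)\|^2
\end{equation}
for $t_0=0$ and almost every $t_0$, whenever $t_0\le t<T_1$. In particular $|\cA(t)-\cA(0)|\le c_0^2/6$. Therefore $T_1=\infty$.

Put $e(t)=\|r'(t)\|^2$ and $F(t)=\int_t^\infty e$. By \eqref{eq:gap} and \eqref{eq:lyap}, there is $\delta>0$ such that $2\delta F(0)\le e(0)$ and $2\delta F\le e=-\dot F$ almost everywhere. So $F(t)\le Ce(0)e^{-2\delta t}$. For $t\ge1$, \eqref{eq:lyap} also gives $e(t)\le\int_{t-1}^te\le F(t-1)$. Thus
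\[
\|r'(t)\|\le C\|r_0'\|e^{-\delta t}\qquad\text{for all }t\ge0 .
\]
The bound on $\dot\cA$ and \eqref{eq:lyap} show that $\cA$ has a limit $\pi r_\infty^2$, and that $|\cA(t)-\pi r_\infty^2|\le C\|r_0'\|^2e^{-2\delta t}$. This gives the convergence of $r$ in $H^1$. Finally, $|\dot M|=|V[r]|\le C\|r'\|$ is integrable in time. \qed

\section{Proof of Theorem \ref{thm:collapse}}\label{sec:collapse}

Fix a smooth function $\chi\not\equiv0$ on $\bS$ with $0\le\chi\le1$, supported in $(\pi-1,\pi+1)$. For an integer $N\ge1$, define
\[
r^\circ(s)=1-\cos s+\chi(s)\sin^2(Ns).
\]
This profile vanishes only at $s=0$, and on $[-1,1]$ it does not depend on $N$. In this section $C$, $C_*$ and $C_1$ are independent of $N$, while $C_N$ may depend on it. We consider positive functions $r\in C^{2,1/2}$ with
\begin{equation}\label{eq:near}
\|r-r^\circ\|_{C^2}\le\delta_0,
\end{equation}
and we put $\mu=\min r$ and $Y=1+[r'']_{1/2}$. Note that $\mu\le r(0)\le\delta_0$.

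We first record some consequences of \eqref{eq:near} for small $\delta_0$. On $[-1,1]$ we have $\frac12\le r''\le2$. The minimum of $r$ is attained at a single point $s_*$, with $|s_*|<\frac12$. Hence
\begin{equation}\label{eq:sqrt}
r'(s)^2=2\int_{s_*}^sr'r''\le4r(s)\qquad\text{for }|s|\le1 .
\end{equation}
For $s,\sigma\in[-1,1]$ we have $D[r^\circ]=\sin\frac{s+\sigma}2$. By \eqref{eq:Dhol}, it follows that
\begin{equation}\label{eq:Dmono}
\tfrac14\le\partial_\sigma D\le1,\qquad D(s,-1)\le-\tfrac15,\qquad D(s,1)\ge\tfrac15\qquad\text{for }|s|\le\tfrac12,\ |\sigma|\le1 .
\end{equation}

\begin{lemma}\label{lem:tip}
There is a universal constant $C_*$ such that, if $\delta_0$ is small enough in terms of $N$, then \eqref{eq:near} implies
\[
\|\cN(r)\|_{C^2}\le C_*\,\mu^{-1/2}\,Y .
\]
\end{lemma}

\begin{proof}
Recall that $m=a+|D|$ and $b\le2m$. If $|s|\ge\frac12$ or $|\sigma|\ge1$, then $m\ge\frac1{20}$. By \eqref{eq:kss} and Lemmas \ref{lem:D} and \ref{lem:k}, these values of $(s,\sigma)$ contribute at most $C_NY$ to $\cN(r)$ and to $\cN(r)''$. The same holds for the first term of $\cN$ in \eqref{eq:semilinear}.

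Now fix $|s|\le\frac12$ and consider the integral over $\sigma\in[-1,1]$. Here $r$ is bounded in $C^2$ independently of $N$. By \eqref{eq:Dmono}, $D(s,\cdot)$ has a unique zero $\sigma_0\in(-1,1)$, and
\[
C^{-1}(a+|\sigma-\sigma_0|)\le m\le C(a+|\sigma-\sigma_0|)\le C .
\]
In particular $\int_{-1}^1|k|\dd\sigma\le C$, which shows that $\|\cN(r)\|_{L^\infty}\le C_NY$. Moreover,
\begin{equation}\label{eq:three}
\int_{-1}^1\Big(\frac1{m^{3/2}}+\frac{|\sigma-\sigma_0|^{1/2}}{m^2}+\frac{|\sigma-s|^{-1/2}}m\Big)\dd\sigma\le Ca^{-1/2}.
\end{equation}
For the third term, the rearrangement inequality reduces the estimate to the case $s=\sigma_0$.

We estimate the three parts of \eqref{eq:kss}. By \eqref{eq:sqrt}, $|a'|\le2m^{1/2}$. So Lemma \ref{lem:k} bounds the expression in parentheses by $Cm^{-3/2}$. By \eqref{eq:Dhol}, $|k_DD_{ss}|\le CY|\sigma-s|^{-1/2}m^{-1}$. In view of \eqref{eq:three}, these two parts contribute at most $CYa^{-1/2}$.

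The remaining part is $k_{DD}D_s^2$. It has size $m^{-2}$, and here we need a cancellation. Put
\[
W(\sigma)=\frac{D_s^2\,f(\sigma)}{\partial_\sigma D}.
\]
By \eqref{eq:Dhol} and \eqref{eq:Dmono}, $|W|\le C$ and $[W]_{1/2}\le CY$ on $[-1,1]$. We write
\[
\int_{-1}^1k_{DD}D_s^2f\dd\sigma=\int_{-1}^1k_{DD}\,\partial_\sigma D\,\big(W-W(\sigma_0)\big)\dd\sigma+W(\sigma_0)\int_{-1}^1k_{DD}\,\partial_\sigma D\dd\sigma .
\]
The first integral is at most $CYa^{-1/2}$ in absolute value, by \eqref{eq:three}. In the second, the integrand is a total derivative up to milder terms:
\[
\int_{-1}^1k_{DD}\,\partial_\sigma D\dd\sigma=\big[k_D\big]_{\sigma=-1}^{\sigma=1}-\int_{-1}^1\big(k_{Db}\,r'(\sigma)+k_{D\alpha}\big)\dd\sigma .
\]
The boundary terms are bounded, by \eqref{eq:Dmono}. Since $|r'(\sigma)|\le2b^{1/2}\le Cm^{1/2}$, the last integrand is $O(m^{-3/2})$.

We have proved that $\|\cN(r)\|_{L^\infty}+\|\cN(r)''\|_{L^\infty}\le(C\mu^{-1/2}+C_N)Y$. By periodicity, this also controls $\cN(r)'$. Since $\mu\le\delta_0$, the constant $C_N$ is absorbed when $\delta_0$ is small.
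\end{proof}

\begin{lemma}\label{lem:speed}
As $r\to r^\circ$ in $C^2$ through positive functions, $\gamma\cdot(U[r]-V[r])(s_*)$ converges to
\[
-2A:=\frac1{4\pi}\int\Big(\frac{((r^\circ)')^2}{r^\circ}-\frac32r^\circ\Big)\cos\sigma\dd\sigma .
\]
Moreover, $A\to+\infty$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We have $s_*\to0$. Since $D(s_*,s_*)=r'(s_*)=0$, \eqref{eq:Dmono} gives $m\ge|\alpha|/4$ for $s=s_*$ and $|\sigma|\le1$. Thus $|k_0+k|\le C_N(1+|\log|\alpha||)$ at $s=s_*$, and dominated convergence in $\alpha$ applies to $\cG_rf(s_*)$. The limiting kernel is
\[
\gamma(0)\cdot G\big(-r^\circ(\sigma)\gamma(\sigma)\big)\gamma(\sigma)=\frac1{4\pi}\big(1-\log r^\circ(\sigma)\big)\cos\sigma .
\]
Identity \eqref{eq:logid} remains valid for $r^\circ$, because $(r^\circ)'\log r^\circ\to0$ at $\sigma=0$. Subtracting $\gamma(0)\cdot V[r^\circ]$ gives the stated limit.

Outside $(\pi-1,\pi+1)$ the integrand is bounded independently of $N$. On that interval, $\cos\sigma\le-\frac12$, $r^\circ\le3$ and $(r^\circ)'=N\chi\sin(2N\sigma)+O(1)$. Hence $A\ge C^{-1}N^2-C$.
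\end{proof}

\subsubsection*{Choice of the data}

We choose $N$ so large that $A^{1/2}\ge2C_1$, where $C_1$ is the universal constant in \eqref{eq:Z} below. We then choose $\delta_0$ so that Lemma \ref{lem:tip} holds and the velocity in Lemma \ref{lem:speed} lies in $[-3A,-A]$ under \eqref{eq:near}. Finally, let $\eps_0\ll\delta_0$. The open set of the theorem consists of all positive $r_0$ with
\[
\|r_0-r^\circ\|_{C^{2,1/2}}<\eps_0 .
\]
It contains the smooth function $r^\circ+\eps_0/2$.

Let $r$ be the classical solution, and let $[0,T_1)\subset[0,T^*)$ be the largest interval on which $\|r(t)-r^\circ\|_{C^2}<\delta_0$. On this interval $-3A\le\dot\mu\le-A$ and $\mu>0$. Therefore
\begin{equation}\label{eq:mu}
T_1\le\eps_0/A,\qquad \mu(t)\ge A\,(T_1-t).
\end{equation}

\subsubsection*{Control of the H\"older norm}

By \eqref{eq:duhamel}, \eqref{eq:poisson} and Lemma \ref{lem:tip},
\begin{equation}\label{eq:Y}
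Y(t)\le Y(0)+CC_*\int_0^t(t-\tau)^{-1/2}\mu(\tau)^{-1/2}Y(\tau)\dd\tau\qquad(t<T_1).
\end{equation}
Put $Z(t)=\sup_{\tau\le t}(1-\tau/T_1)^{1/4}Y(\tau)$, which is finite for $t<T_1$. We have
\[
\int_0^t(t-\tau)^{-1/2}(T_1-\tau)^{-3/4}\dd\tau\le(T_1-t)^{-1/4}\int_0^\infty\frac{\dd\xi}{\xi^{1/2}(1+\xi)^{3/4}},
\]
and the last integral converges. So \eqref{eq:mu} and \eqref{eq:Y} give
\begin{equation}\label{eq:Z}
Z(t)\le Y(0)+C_1A^{-1/2}Z(t),
\end{equation}
with $C_1$ universal. By the choice of $N$, we get $Z\le2Y(0)\le C_N$. Consequently,
\begin{equation}\label{eq:Nint}
\int_0^{T_1}\|\cN(r)\|_{C^2}\dd\tau\le C_N\int_0^{T_1}(T_1-\tau)^{-1/2}(1-\tau/T_1)^{-1/4}\dd\tau\le C_NT_1^{1/2}.
\end{equation}
Returning to \eqref{eq:duhamel}, and using the smoothness of $r^\circ$, we find for $t<T_1$ that
\[
\|r(t)-r^\circ\|_{C^2}\le\eps_0+C_NT_1+C_NT_1^{1/2}\le\frac{\delta_0}2,
\]
provided that $\eps_0$ is small enough. Hence $T^*=T_1<\infty$.

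\subsubsection*{The collapse}

Suppose that the decreasing function $\mu$ had a positive limit at $T^*$. Then \eqref{eq:Y} and the singular Gronwall inequality would bound $Y$ on $[0,T^*)$, contrary to Proposition \ref{prop:local}. So $\mu(t)\to0$. Integrating $-3A\le\dot\mu\le-A$ gives the two-sided bound in the theorem.

By \eqref{eq:duhamel} and \eqref{eq:Nint}, $r(t)$ converges in $C^2$ as $t\to T^*$. The limit satisfies \eqref{eq:near} and has minimum zero. It therefore has exactly one zero, at which its second derivative is at least $\frac12$. Finally, the curvature of $X(\cdot,t)$ at $s_*$ equals $(\mu-r''(s_*))/\mu^2$, which is comparable to $-(T^*-t)^{-2}$. \qed

\end{document}
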